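# Hitting a Low-Dimensional Subspace with a Linear Dynamical System in Randomised Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Subspace Orbit Problem of Kannan and Lipton, which asks whether the orbit of a rational vector under a rational matrix meets a given subspace. We show that it is in $\mathsf{coRP}$ for every fixed dimension $t$ of the target, in arbitrary ambient dimension. In fact it is randomised fixed-parameter tractable in $t$, and all hitting times can be computed within the same time bound. The best previous upper bound was $\mathsf{NP}^{\mathsf{RP}}$, even for $t=2$. The proof combines an exponential bound on hitting times, which uses a recent cancellation theorem of Baccetti, with a $2$-adic algorithm that searches exponentially many time steps in $2^t$ times polynomial time. We show that the factor $2^t$ is necessary for listing the hitting times.

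## 1 Introduction

A linear dynamical system is given by a matrix $A\in\mathbb Q^{d\times d}$ and an initial point $x\in\mathbb Q^d$. Its *hitting times* for a target $V\subseteq\mathbb Q^d$ form the set

$$\mathcal T=\{n\in\mathbb N \mid A^nx\in V\}.$$

When $V$ is a single point, Kannan and Lipton [12] showed that emptiness of $\mathcal T$ can be decided in polynomial time. They also proposed the *Subspace Orbit Problem*: decide whether $\mathcal T\ne\emptyset$ when $V$ is a linear subspace. This is much harder. For hyperplanes it is the Skolem Problem for linear recurrence sequences, which is $\mathsf{NP}$-hard [6].

This paper concerns targets of small dimension $t$ in a space of large dimension $d$. Chonev, Ouaknine and Worrell [8] placed the problem in $\mathsf P$ for $t=1$. For $t=2,3$ they proved an exponential bound on the first hitting time, which gives membership in $\mathsf{NP}^{\mathsf{RP}}$. Bacik and Varonka [4] proved decidability when $t$ is at most logarithmic in the dimension of the orbit, with an $\mathsf{NP}^{\mathsf{RP}}$ bound for such instances when $t$ is fixed. Bacik, Ouaknine and Worrell [3] gave a $\mathsf{coRP}$ algorithm for the Skolem Problem of fixed order with a time horizon written in binary, so in their setting the ambient dimension is fixed. Most recently, Baccetti [2] used the arithmetic Jacobian theorem of OpenAI [14] to make the Skolem–Mahler–Lech theorem effective. This implies that the Subspace Orbit Problem is decidable, but provides no complexity bound.

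The *size* of an instance is the bitsize of $A$, $x$ and a basis of $V$. A *progression* is a set $r+m\mathbb N$ with $r\geq 0$ and $m\ge1$. All constants implied by $O(\cdot)$ are absolute. Our main result is the following.

**Theorem 1.** *There are a computable function $\Gamma$ and a randomised algorithm with the following property. Given an instance of size $s$ with $\dim V\le t$, the algorithm runs in time $2^t(s+\Gamma(t))^{O(1)}$ and outputs a finite union $\mathcal T'$ of points and progressions. Always $\mathcal T'\supseteq\mathcal T$, and $\mathcal T'=\mathcal T$ with probability at least $2/3$.*

*In particular, the Subspace Orbit Problem is in $\mathsf{coRP}$ for every fixed target dimension.*

Affine targets are covered by adding a constant coordinate, which raises $t$ by one. The theorem rests on a bound and on a search procedure.

**Theorem 2.** *There is a computable function $\operatorname{Hit}(t,s)=\Gamma_0(t)\,2^{s^{O(1)}}$ with the following property. For an instance of size $s$ with $\dim V\le t$, the set $\mathcal T$ is a finite union of points and progressions in which all points, first terms and differences are at most $\operatorname{Hit}(t,s)$.*

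**Theorem 3.** *Given also an integer $N\ge1$ in binary, a randomised algorithm computes in time $2^t(s+\log N)^{O(1)}$ a superset of $\mathcal T\cap[0,N]$ that equals it with probability at least $2/3$.*

Section 9 shows that the dependence on $t$ in Theorem 3 cannot be significantly improved.

Theorems 1 and 2 use one result from the recent preprint [2], stated below as Theorem 4. Theorem 3 does not use it. Together with the bound of [8], Theorem 3 therefore gives membership in $\mathsf{coRP}$ for $t\le3$ independently of [2].

**Proof Overview.** Group the eigenvalues of $A$ into classes, two eigenvalues being in the same class if their ratio is a root of unity. A hitting time is *periodic* if each class satisfies the equations of $V$ identically on the corresponding residue class. Otherwise it is *sporadic*.

We bound the sporadic hitting times by distinguishing two cases. If there are at least $3^t$ classes, the condition $A^nx\in V$ implies a relation between powers of eigenvalues with a unique dominant term. If there are fewer, suitable powers of the eigenvalues lie in a number field whose degree is bounded in terms of $t$, and the cancellation theorem applies.

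It remains to search an interval of exponential length. We split the orbit according to the $2$-adic valuations of the eigenvalues. After rescaling, each component is the product of a rotation of finite order and a part that depends analytically on time. The order of the rotation can be exponential, so we cannot try every residue of $n$. However, the value of the rotation is determined by the component modulo a uniformiser, and at the relevant times the target leaves at most $2^t$ possibilities for this reduction. We try these instead.

Each possibility gives $2$-adic power series whose zeros are candidates for the sporadic hitting times, and congruences that are candidates for the periodic ones. Randomness is used only to check the candidates.

**Main Contributions.** Isolating candidates by $p$-adic interpolation and checking them by identity testing is the strategy of [3]. There the order is fixed, and the rotation has polynomial order for a suitable prime. Passing to arbitrary ambient dimension needs two further steps.

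Firstly, we enumerate reductions of the target in place of residues of the exponent (Lemma 13). This also handles ratios of eigenvalues that are roots of unity, whose common period may be exponential, without guessing a residue (Proposition 14).

Secondly, we need a polynomial bound on the working precision. The usual estimates for $p$-adic logarithms involve the size of the residue field, which is exponential here. We obtain the bound by comparing an algebraic number with its Frobenius conjugate, a device familiar from Dobrowolski's work [9].

The elimination of dominant eigenvalues in Section 4.1 is essentially the idea of [4]. We include a proof of the form that we need.

## 2 Mathematical Tools

Let $h$ be the absolute logarithmic Weil height; see [7, Chapter 1]. It is Galois invariant and satisfies

$$h(\alpha\beta)\le h(\alpha)+h(\beta),\qquad h(\alpha^n)=|n|\,h(\alpha),\qquad h\Big(\sum_{i=1}^k\alpha_i\Big)\le\sum_{i=1}^k h(\alpha_i)+\log k.$$

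A non-zero algebraic integer whose conjugates have modulus at most $H$ has height at most $\log H$. A non-zero algebraic number has height zero only if it is a root of unity. There are finitely many algebraic numbers of bounded degree and height, and they can be listed.

By an *absolute value* on $\overline{\mathbb Q}$ we mean an extension of the usual or of a $p$-adic absolute value on $\mathbb Q$. For each of them, Liouville's inequality gives

$$\big|\log|\alpha|\big|\le D\,h(\alpha)\qquad\text{if }\alpha\neq0\text{ has degree at most }D.\tag{1}$$

For a number field $F$ and $\alpha\in F^\times$, put

$$\delta_F=\frac{\log|\operatorname{disc}F|}{[F:\mathbb Q]},\qquad \operatorname{rad}_F(\alpha)=\frac1{[F:\mathbb Q]}\sum_{\operatorname{ord}_{\mathfrak p}\alpha\ne0}\log \mathrm N\mathfrak p .$$

Then $\operatorname{rad}_F(\alpha)\le2h(\alpha)$, and $\operatorname{rad}_F(\alpha\beta^n)\le\operatorname{rad}_F(\alpha)+\operatorname{rad}_F(\beta)$ for all $n\in\mathbb Z$. We use the following case of Baccetti's cancellation bound.

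**Theorem 4** ([2, Theorem 2.1]). *There is a computable function $\operatorname{Canc}:\mathbb N\to\mathbb N$ with the following property. Let $[F:\mathbb Q]\le k$, let $1\le m\le k$, and let $x_1,\dots,x_m\in F^\times$ have sum zero. Suppose that $H\ge0$ satisfies $h(x_i)\le kH$ for all $i$ and $h(x_i/x_j)\ge H$ for all $i\ne j$. Then*

$$H\le \operatorname{Canc}(k)\Big(1+\delta_F+\sum_i\operatorname{rad}_F(x_i)\Big).$$

In our application the heights of the ratios need not be comparable. The next lemma removes that hypothesis.

**Lemma 5.** *There is a computable function $\operatorname{Unit}$ with the following property. Let $[F:\mathbb Q]\le k$, let $2\le m\le k$, and let $x_1,\dots,x_m\in F^\times$ have sum zero, with no vanishing non-empty proper subsum. Then*

$$\max_{i,j}h(x_i/x_j)\le \operatorname{Unit}(k)\Big(1+\delta_F+\sum_i\operatorname{rad}_F(x_i)\Big).$$

*Proof.* See Appendix A. ∎

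Fix an algebraic closure $\Omega$ of $\mathbb Q_2$ containing $\overline{\mathbb Q}$, and let $v$ be its valuation, with $v(2)=1$. Every $\alpha\in\Omega$ with $v(\alpha)=0$ factors uniquely as $[\alpha]\langle\alpha\rangle$, where $[\alpha]$ is a root of unity of odd order and $v(\langle\alpha\rangle-1)>0$. Both factors are multiplicative in $\alpha$.

**Lemma 6.** *Let $\alpha$ be algebraic of degree at most $D$, with $v(\alpha)=0$, and not a root of unity. Then $v(\langle\alpha\rangle-1)\le D^2(1+3h(\alpha)/\log2)$.*

*Proof.* Let $\sigma$ be an automorphism of $\Omega/\mathbb Q_2$ that induces squaring on the residue field. It preserves $v$, and $\sigma[\alpha]=[\alpha]^2$. Put $j=v(\langle\alpha\rangle-1)=v(\alpha-[\alpha])$. Both $\sigma\alpha-[\alpha]^2$ and $\alpha^2-[\alpha]^2$ have valuation at least $j$, so $v(\sigma\alpha-\alpha^2)\ge j$.

The number $\sigma\alpha-\alpha^2$ is non-zero, because $h(\sigma\alpha)=h(\alpha)\ne2h(\alpha)$. It has degree at most $D^2$ and height at most $3h(\alpha)+\log2$. Now apply (1). ∎

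For a non-zero $P\in\mathbb Z[X]$, let $\operatorname{ct}(P)$ be the least valuation of a coefficient. Let $\operatorname{rd}(P)$ be the degree of the reduction of $2^{-\operatorname{ct}(P)}P$ modulo $2$. The following is a form of standard root lifting; compare [5].

**Lemma 7.** *Given a non-zero $P\in\mathbb Z[X]$ and $L\ge1$, one can compute, in time polynomial in $L$ and the size of $P$, a set of at most $\deg P$ integers that contains every integer $z\in[0,2^L)$ with*

$$v(P(z))>\operatorname{ct}(P)+L\operatorname{rd}(P).$$

*Proof.* See Appendix B. ∎

Finally, we use two algorithmic facts. Integer kernels and solutions of linear congruences can be computed in polynomial time [11]. Deciding whether a straight-line program over $\mathbb Z$ evaluates to zero is in $\mathsf{coRP}$ [15].

## 3 Preliminaries

### 3.1 Converting the instance to polynomial form

Since $V$ is a subspace, we may scale $A$ to have integer entries. We test the times $n<d$ directly and replace $x$ by $A^dx$, shifting all times by $d$. If the new vector is zero, every remaining time is a hitting time.

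Otherwise, let $f$ be the monic polynomial of least degree with $f(A)x=0$. It divides the characteristic polynomial of $A$, so $f\in\mathbb Z[X]$. Also $f(0)\ne0$, because $A$ is invertible on the image of $A^d$. The map $g\mapsto g(A)x$ identifies

$$R=\mathbb Q[X]/(f)$$

with the span of the orbit. We replace $V$ by its intersection with this span, which does not increase its dimension. Writing $\theta$ for the class of $X$, we now have

$$\mathcal T=\{n\in\mathbb N\mid\theta^n\in V\}.$$

From now on $d=\deg f$ and $t=\dim V$. We use coordinates in the basis $1,\theta,\dots,\theta^{d-1}$. Compute a basis $w_1,\dots,w_t\in\mathbb Z[\theta]$ of $V$. Compute also a $\mathbb Z$-basis $\Phi$ of the group of all linear maps $\mathbb Z[\theta]\to\mathbb Z$ that vanish on $V\cap\mathbb Z[\theta]$. This group is saturated, so the map

$$\mathbb Z[\theta]\to\mathbb Z^\Phi,\qquad w\mapsto(\varphi(w))_{\varphi\in\Phi},\tag{2}$$

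is surjective. We extend each $\varphi$ linearly whenever we extend scalars.

All this takes polynomial time. We may thus assume that $s\ge2$ bounds $d$ and the bitsizes of the coefficients of $f$, of the $w_i$ and of the elements of $\Phi$. The roots of $f$ are non-zero algebraic integers, all of complex modulus at most $2^{s+1}$.

### 3.2 Decomposing $\mathcal T$

Partition the distinct roots of $f$ into *classes*, placing $\lambda$ and $\lambda'$ together if $\lambda/\lambda'$ is a root of unity. Such a ratio has degree at most $d^2$, hence order at most $2d^4$. Let $M$ be the least common multiple of all these orders. Then $M\le(2d^4)!\le 2^{s^{O(1)}}$, and two roots are in the same class exactly when their $M$-th powers agree. Choose a representative $\lambda_C$ of each class $C$.

For $\varphi\in\Phi$ there are unique polynomials $P_{\varphi,\lambda}$, of degree less than the multiplicity of $\lambda$, such that $\varphi(\theta^n)=\sum_\lambda P_{\varphi,\lambda}(n)\lambda^n$ for all $n\in\mathbb N$. Put

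$$P_{\varphi,C,n}(X)=\sum_{\lambda\in C}(\lambda/\lambda_C)^n\,P_{\varphi,\lambda}(X).$$

This polynomial depends on $n$ only modulo $M$, and

$$\varphi(\theta^n)=\sum_C P_{\varphi,C,n}(n)\,\lambda_C^n.\tag{3}$$

Call $n\in\mathbb N$ *periodic* if $P_{\varphi,C,n}$ is the zero polynomial for all $\varphi$ and $C$. The periodic numbers lie in $\mathcal T$ and form a union of residue classes modulo $M$. Call the other elements of $\mathcal T$ *sporadic*.

**Lemma 8.** *The coefficients of $P_{\varphi,C,n}$ lie in $\mathbb Q(\lambda_C)$ and have height $s^{O(1)}$, uniformly in $n$.*

*Proof.* By uniqueness, $\sigma P_{\varphi,\lambda}=P_{\varphi,\sigma\lambda}$ for every automorphism $\sigma$ of $\overline{\mathbb Q}$. If $\sigma$ fixes $\lambda_C$, then it permutes $C$ and so fixes $P_{\varphi,C,n}$. This proves the first claim.

The coefficients of the $P_{\varphi,\lambda}$ solve a non-singular $d\times d$ linear system. Its entries are the numbers $i^j\lambda^i$ with $0\le i<d$, and its right-hand side is $(\varphi(\theta^i))_{i<d}$. Let $\Delta$ be its determinant. By Cramer's rule, $\Delta$ and the coefficients of $\Delta P_{\varphi,\lambda}$ are algebraic integers whose conjugates have modulus at most $2^{s^{O(1)}}$. The same holds for $\Delta P_{\varphi,C,n}$, which is a sum of at most $d$ such polynomials multiplied by roots of unity. The height bound follows. ∎

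## 4 A bound on the sporadic hitting times

### 4.1 Many classes

**Lemma 9.** *Let $S$ be a finite set of at least two non-zero algebraic numbers, no two of which have a root of unity as their ratio. There are an absolute value, an element $\mu\in S$ and a subset $S'\subseteq S$ with $\#S'\ge\#S/3$ such that $|\lambda|<|\mu|$ for all $\lambda\in S'$.*

*Proof.* Embed $\overline{\mathbb Q}$ in $\mathbb C$, and let $D$ be the set of elements of $S$ of largest modulus. If $\#(S\setminus D)\ge\#S/3$, we are done.

Otherwise $\#D>2\#S/3$, so $\#D\ge2$. A ratio of two elements of $D$ has positive height, so some absolute value $|\cdot|_1$ is not constant on $D$. Define another by $|\alpha|_2=|\overline\alpha|_1$. For $\lambda,\lambda'\in D$ we have $\overline{\lambda/\lambda'}=\lambda'/\lambda$. Hence the two absolute values order $D$ in opposite ways, and their sets of maximisers in $D$ are disjoint.

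One of these sets has at most $\#D/2$ elements. Take $\mu$ in that set, and let $S'$ be its complement in $D$. ∎

**Lemma 10.** *If there are at least $3^t$ classes, then every hitting time is at most $2^{s^{O(1)}}$.*

*Proof.* For a root $\lambda$, put $L_\lambda=(w_1(\lambda),\dots,w_t(\lambda))$. We claim that for some absolute value there is a relation

$$L_\mu=\sum_{j=1}^m a_jL_{\lambda_j},\qquad |\lambda_j|<|\mu|\ \text{ for all }j,\tag{4}$$

where $\mu$ and the $\lambda_j$ are roots, $0\le m\le t$, and the $L_{\lambda_j}$ are linearly independent.

Suppose not. Start with the set $S$ of class representatives and apply Lemma 9. Then $L_\mu$ is not in the span of $\{L_\lambda\mid\lambda\in S'\}$. Passing from $S$ to $S'$ therefore lowers the dimension of the span and retains a third of the elements. After at most $t$ such steps we have a non-empty set whose span is zero. This gives (4) with $m=0$, a contradiction.

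If $\theta^n=\sum_i c_iw_i$, then $\lambda^n=\sum_i c_iw_i(\lambda)$ for every root $\lambda$. So every hitting time satisfies $\mu^n=\sum_ja_j\lambda_j^n$, and hence

$$1\le\sum_{j=1}^m|a_j|\,|\lambda_j/\mu|^n.\tag{5}$$

By Cramer's rule, each $a_j$ has height $s^{O(1)}$ and degree at most $d^{t+1}$. Since $t\le d\le s$, inequality (1) gives $\log|a_j|\le2^{s^{O(1)}}$.

Next let $\alpha=\mu/\lambda_j$, which has degree at most $d^2$. If the absolute value is $p$-adic, then $\log|\alpha|\ge(\log p)/d^2$. If it is archimedean, then $|\alpha|^2-1$ is a positive algebraic number of degree at most $d^4$ and height $s^{O(1)}$, to which (1) applies. In both cases $\log|\alpha|\ge2^{-s^{O(1)}}$. Substituting these estimates in (5) proves the lemma. ∎

### 4.2 Few classes

**Lemma 11.** *If there are fewer than $3^t$ classes, then every sporadic hitting time is at most $\Gamma_0(t)2^{s^{O(1)}}$, for a computable function $\Gamma_0$.*

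*Proof.* In this proof, $\Gamma_1,\Gamma_2,\dots$ denote positive computable functions of $t$. Let $\ell<3^t$ be the number of classes, and let $F$ be generated by the numbers $b_C=\lambda_C^M$. The Galois group permutes these $\ell$ numbers. Thus each has degree at most $\ell$, and $[F:\mathbb Q]\le k:=(3^t)!$.

The monomials in the $b_C$ with all exponents below $\ell$ are algebraic integers and span $F$. Choosing a basis among them and bounding its discriminant gives

$$\delta_F\le\Gamma_1(t)Ms^{O(1)}.$$

For $C\ne D$, the ratio $b_C/b_D$ has degree at most $k$ and is not a root of unity. Hence $h(b_C/b_D)\ge1/\Gamma_2(t)$, that is,

$$h(\lambda_C/\lambda_D)\ge \frac1{\Gamma_2(t)M}.$$

Let $n$ be sporadic, and choose $\varphi$ such that some $P_{\varphi,C,n}$ is non-zero. If $n$ is a root of this polynomial, then Lemma 8, inequality (1) and Cauchy's root bound give $n\le2^{s^{O(1)}}$. Otherwise the numbers

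$$x_C=P_{\varphi,C,n}(n)\lambda_C^n=\sum_{\lambda\in C}P_{\varphi,\lambda}(n)\lambda^n$$

are not all zero. By (3), their sum is zero. An automorphism that fixes $F$ maps each class to itself, so every $x_C$ lies in $F$.

Write $n=r+Mn'$ with $0\le r<M$. Then $x_C=\big(P_{\varphi,C,n}(n)\lambda_C^r\big)\,b_C^{n'}$, and both factors lie in $F$. By Lemma 8, the height of $P_{\varphi,C,n}(n)$ is at most $s^{O(1)}\log(n+2)$. For non-zero $x_C,x_D$ with $C\ne D$ we obtain

$$\operatorname{rad}_F(x_C)\le Ms^{O(1)}\log(n+2),\qquad h(x_C/x_D)\ge\frac{n}{\Gamma_2(t)M}-s^{O(1)}\log(n+2).$$

Apply Lemma 5 to a minimal non-empty vanishing subsum of the non-zero $x_C$. This gives $n\le\Gamma_3(t)M^2s^{O(1)}\log(n+2)$. Since $M\le2^{s^{O(1)}}$, the lemma follows. ∎

*Proof of Theorem 2.* The periodic hitting times form a union of progressions $r+M\mathbb N$ with $r<M$. Lemmas 10 and 11 bound the sporadic ones. We may take $\Gamma_0$ to be non-decreasing, so that the bound holds whenever $\dim V\le t$. ∎

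## 5 The $2$-adic components of the orbit

A *slope* is a number $v(\lambda)$, where $\lambda$ is a root of $f$. The slopes can be read off the Newton polygon of $f$. They lie in $[0,s]$ and have denominators at most $d$, so distinct slopes differ by at least $1/d^2$. All roots in a class have the same slope.

Let $R_\Omega=\Omega[X]/(f)$, with the norm $\|\cdot\|$ given by the largest $2$-adic absolute value of a coordinate. It is a product of local algebras, one for each root $\lambda$. Let $e_\lambda$ be the corresponding idempotents. The uniqueness in Section 3.2 shows that

$$\varphi(e_\lambda\theta^n)=P_{\varphi,\lambda}(n)\lambda^n.\tag{6}$$

For a slope $\rho$, put $e_\rho=\sum_{v(\lambda)=\rho}e_\lambda$.

### 5.1 Rescaling a component

Fix a slope $\rho=a/b$ in lowest terms, and choose $\pi\in\Omega$ with $\pi^b=2$. The ring $\mathcal O=\mathbb Z_2[\pi]$ is a discrete valuation ring with uniformiser $\pi$ and residue field $\mathbb F_2$.

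Divide $f(\pi^aX)$ by a power of $\pi$ to make it primitive. Its reduction is a power of $X$ times a polynomial with non-zero constant term. By Hensel's lemma [13, II.4.6], it factors over $\mathcal O$ as $g_0g_1$. Here $g_0$ is monic, its roots are the numbers

$$\mu_\lambda=\lambda/\pi^a\qquad\text{with }v(\lambda)=\rho,$$

and $g_1$ is coprime to $g_0$ modulo $\pi$. Put

$$B=\mathcal O[X]/(g_0),$$

and let $u\in B^\times$ be the class of $X$. Let $E\in\mathcal O[X]$ be the polynomial of degree less than $d$ with $E\equiv1\pmod{g_0}$ and $E\equiv0\pmod{g_1}$. Define

$$\iota:B\to e_\rho R_\Omega,\qquad \iota(y)=(Ey)(\theta/\pi^a).$$

This is a ring homomorphism with $\iota(1)=e_\rho$, and

$$\iota(u^n)=\pi^{-an}e_\rho\theta^n.\tag{7}$$

Put $\kappa=2ds$. Representing $y$ by a polynomial of degree less than $d$ shows that $\|\iota(y)\|\le2^\kappa$. So for $\varphi\in\Phi$ we can write

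$$2^\kappa\varphi(\iota(y))=\sum_{l=0}^{b-1}\psi_{\varphi,l}(y)\,\pi^l$$

with $\mathbb Z_2$-linear maps $\psi_{\varphi,l}:B\to\mathbb Z_2$. Let $\Psi$ be the set of these maps. For an integer $K$, we have $v(\psi(y))\ge K$ for all $\psi\in\Psi$ if and only if $v(\varphi(\iota(y)))\ge K-\kappa$ for all $\varphi\in\Phi$.

Hensel lifting and linear algebra compute $g_0$, $E$ and $\Psi$ modulo $2^K$ in time $(s+K)^{O(1)}$. We add a subscript $\rho$ to these objects when several slopes are involved.

### 5.2 Separating the rotation

Let $J\subseteq B$ be the preimage of the nilradical of $B/\pi B$. Then $J^d\subseteq\pi B$, so $J^{d^2}\subseteq2B$. The ring $B/J$ is a product of finite fields of characteristic two, and $1+J$ is a pro-$2$ group. Hence every unit of $B$ factors uniquely as

$$y=[y]\langle y\rangle,$$

where $[y]$ has odd order and $\langle y\rangle\in1+J$. Both factors are multiplicative, and $[y]$ depends only on $y$ modulo $J$. In particular, $[y]$ is defined for units $y$ of $B/\pi B$.

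Let $q$ be the least power of two with $q\ge4d^4$.

**Lemma 12.** *For every unit $y$ of $B$ we have $\langle y\rangle^q\in1+4B$. Moreover, $[y]$ can be computed modulo $2^K$ from $y\bmod\pi$ in time $(s+K)^{O(1)}$.*

*Proof.* Let $q_0$ be the least power of two with $q_0\ge d^2$. For $\nu\in J$ we have $(1+\nu)^{q_0}\equiv1+\nu^{q_0}\equiv1\pmod{2B}$. Squaring maps $1+2^jB$ into $1+2^{j+1}B$ for $j\ge1$. Since $2q_0$ divides $q$, the first claim follows.

Squaring is an $\mathbb F_2$-linear bijection of $B/J$. By inverting it repeatedly, we find a unit $y'$ with $(y')^{q2^K}\equiv y\pmod J$. Then

$$(y')^{q2^K}=[y]\,\langle y'\rangle^{q2^K}\equiv[y]\pmod{2^KB}.$$

We compute this power by repeated squaring. ∎

### 5.3 The reductions allowed by the target

Define

$$Y_\rho=\{\,y\bmod\pi\ \mid\ y\in B_\rho,\ v(\varphi(\iota_\rho(y)))\ge1\text{ for all }\varphi\in\Phi\,\}.$$

This is an $\mathbb F_2$-subspace of $B_\rho/\pi B_\rho$. A basis is found in polynomial time by solving the linear congruences $\psi(y)\equiv0\pmod{2^{\kappa+1}}$ for $\psi\in\Psi_\rho$. The next lemma is the source of the factor $2^t$.

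**Lemma 13.** $\sum_\rho\dim Y_\rho\le t$.

*Proof.* For each $\rho$, lift a basis of $Y_\rho$ to elements $y_{\rho,j}\in B_\rho$ that satisfy the defining condition. Put $z_{\rho,j}=\iota_\rho(y_{\rho,j})$.

Consider the homomorphism $p_\rho:R_\Omega\to\Omega[X]/(g_{0,\rho})$ that sends $\theta$ to $\pi^aX$. Since $a\ge0$ and $g_{0,\rho}$ is monic with integral coefficients, $p_\rho$ does not increase the maximum norm in the monomial bases. It satisfies $p_\rho\iota_\rho(y)=y$, and $p_\rho\iota_{\rho'}=0$ for $\rho'\ne\rho$.

For fixed $\rho$, the $y_{\rho,j}$ are independent modulo $\pi$, so their coordinate matrix has a maximal minor that is a unit. Applying each $p_\rho$ in turn therefore gives, for all $c_{\rho,j}\in\Omega$,

$$\Big\|\sum_{\rho,j}c_{\rho,j}z_{\rho,j}\Big\|\ge\max_{\rho,j}|c_{\rho,j}|.\tag{8}$$

The map (2) has an integral right inverse. Since $|\varphi(z_{\rho,j})|\le1/2$ for all $\varphi\in\Phi$, there are $z'_{\rho,j}\in V\otimes\Omega$ with $\|z_{\rho,j}-z'_{\rho,j}\|\le1/2$. A non-trivial linear relation among the $z'_{\rho,j}$ would contradict (8). So they are linearly independent, and there are at most $t$ of them. ∎

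## 6 The periodic hitting times

We first recover the periodic hitting times from the reductions in the spaces $Y_\rho$.

**Proposition 14.** *In deterministic time $2^ts^{O(1)}$ one can compute a list of progressions such that every periodic number belongs to a listed progression that is contained in $\mathcal T$.*

*Proof.* Let $\bar g_\rho$ be the reduction of $g_{0,\rho}$, and regard $y\in Y_\rho$ as a polynomial over $\mathbb F_2$. Let $m\le2d^4$ be odd and let $e\in\mathbb Z/m\mathbb Z$. Say that $y$ *forces* $(m,e)$ if there are $\alpha,\zeta\in\overline{\mathbb F}_2$, with $\zeta$ of order $m$, such that

$$\bar g_\rho(\alpha)=\bar g_\rho(\zeta\alpha)=0,\qquad y(\zeta\alpha)=\zeta^ey(\alpha).$$

This can be tested in polynomial time. Indeed, take the quotient of $\mathbb F_2[X,W]$ by $\bar g_\rho(X)$ and the $m$-th cyclotomic polynomial in $W$, which has dimension at most $2d^5$. The condition says that $\bar g_\rho(WX)$ and $y(WX)-W^ey(X)$ generate a proper ideal of this algebra.

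For every tuple $(y_\rho)_\rho\in\prod_\rho Y_\rho$ and every $i\in\{0,\dots,q-1\}$, consider the congruences

$$r\equiv i\pmod q,\qquad r\equiv e\pmod m\quad\text{for each }(m,e)\text{ forced by some }y_\rho.$$

If they are consistent, list their set of solutions in $\mathbb N$. It is a progression of bitsize $s^{O(1)}$. By Lemma 13 there are at most $2^t$ tuples, which gives the running time.

Let $n$ be periodic. By (6) and (7), $\varphi(\iota_\rho(u_\rho^n))=0$ for all $\varphi$ and $\rho$. So $y_\rho=u_\rho^n\bmod\pi$ belongs to $Y_\rho$. Consider the system for this tuple and $i=n\bmod q$. At each root $\alpha$ of $\bar g_\rho$ we have $y_\rho(\alpha)=\alpha^n\ne0$. Thus every forced pair satisfies $e\equiv n\pmod m$, and $n$ solves the system.

Now let $\lambda,\lambda'$ be in the same class, of slope $\rho$, and let $\lambda'/\lambda$ have order $2^cm$ with $m$ odd. Then $2^c$ divides $q$. The reductions of $\mu_\lambda$ and $\mu_{\lambda'}$ have a ratio of order $m$, so $y_\rho$ forces $(m,n\bmod m)$. It follows that every solution of the system is congruent to $n$ modulo $M$. Every solution is therefore periodic and lies in $\mathcal T$. ∎

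## 7 The sporadic hitting times

The *critical slope* of a sporadic hitting time $n$ is the least slope of a class $C$ such that $P_{\varphi,C,n}\ne0$ for some $\varphi\in\Phi$. We show that the component at this slope nearly lies in the target.

**Lemma 15.** *Let $K\ge1$ be an integer, and let $n\ge d^2(K+\kappa)$ be sporadic with critical slope $\rho$. Then $u^n\bmod\pi$ lies in $Y_\rho$, and $\psi(u^n)\equiv0\pmod{2^K}$ for all $\psi\in\Psi_\rho$.*

*Proof.* For $\varphi\in\Phi$ we have

$$0=\varphi(\theta^n)=\sum_{\rho'}\varphi(e_{\rho'}\theta^n).$$

The terms with $\rho'<\rho$ vanish, by (6) and the definition of the critical slope. By (7), each term with $\rho'>\rho$ has valuation at least $\rho'n-\kappa\ge(\rho+d^{-2})n-\kappa$. Dividing by $\pi^{an}$ gives $v(\varphi(\iota_\rho(u^n)))\ge n/d^2-\kappa\ge K$. Both claims follow. ∎

For a slope $\rho$, a unit $y$ of $B/\pi B$, an index $0\le i<q$ and $\psi\in\Psi_\rho$, define

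$$G_{\psi,y,i}(z)=\psi\big([y]\,\langle u\rangle^{i+qz}\big)\qquad(z\in\mathbb N).$$

If $n=i+qz$ and $y=u^n\bmod\pi$, then $[y]=[u]^n$, so $G_{\psi,y,i}(z)=\psi(u^n)$. To locate $z$ with polynomial precision, we need one of these functions not to be uniformly too small.

**Lemma 16.** *There is an integer $\tau=s^{O(1)}$, computable from $s$, with the following property. Let $n$ be sporadic with critical slope $\rho$, and put $y=u^n\bmod\pi$ and $i=n\bmod q$. Then there are $\psi\in\Psi_\rho$ and $z\in\{0,\dots,d-1\}$ with $v(G_{\psi,y,i}(z))\le\tau$.*

*Proof.* Choose $\varphi$ and a class $C$ of slope $\rho$ with $P_{\varphi,C,n}\neq0$. Put

$$H(z)=\varphi\Big(\iota\big([u]^n\langle u\rangle^{i+qz}\big)\Big).$$

We first compute $H$. For a root $\lambda$ of slope $\rho$, the element $e_\lambda\iota([u])$ has finite order in a finite-dimensional local $\Omega$-algebra, so it is a scalar. This scalar has odd order and the same reduction as $\mu_\lambda$, so it equals $[\mu_\lambda]$. Since $[u]^n\langle u\rangle^j=[u]^{n-j}u^j$, equations (6) and (7) give

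$$H(z)=\sum_{v(\lambda)=\rho}P_{\varphi,\lambda}(i+qz)\,[\mu_\lambda]^n\langle\mu_\lambda\rangle^{i+qz}.$$

For a class $D$ of slope $\rho$, write $\mu_D=\lambda_D/\pi^a$. If $\lambda\in D$ and $\zeta=\lambda/\lambda_D$, then the order of $\langle\zeta\rangle$ divides $q$. Hence $[\zeta]^n\langle\zeta\rangle^{i+qz}=\zeta^n$. Grouping the terms by class, we obtain

$$H(z)=\sum_D\varepsilon_D\,P_{\varphi,D,n}(i+qz)\,\beta_D^{\,z},\qquad \varepsilon_D=[\mu_D]^n\langle\mu_D\rangle^i,\quad\beta_D=\langle\mu_D\rangle^q,$$

where $D$ ranges over the classes of slope $\rho$.

Let $P_{\varphi,C,n}$ have degree $e$ and leading coefficient $\gamma$. Let $m_D$ be the total multiplicity of the roots in $D$, and let $\mathsf S$ be the shift $z\mapsto z+1$. The operator

$$(\mathsf S-\beta_C)^e\prod_{D\ne C}(\mathsf S-\beta_D)^{m_D}$$

has integral coefficients and degree less than $d$, and it annihilates the terms with $D\ne C$. Applying it to $H$ and evaluating at zero gives

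$$\varepsilon_C\,\gamma\,e!\,(q\beta_C)^e\prod_{D\ne C}(\beta_C-\beta_D)^{m_D}.\tag{9}$$

Thus one of $H(0),\dots,H(d-1)$ has valuation at most that of (9).

The numbers $\varepsilon_C$ and $\beta_C$ are units, and $v(e!\,q^e)\le s^{O(1)}$. Lemma 8 and (1) give $v(\gamma)\le s^{O(1)}$. For $D\ne C$ we have $\beta_C/\beta_D=\langle\alpha\rangle$, where $\alpha=(\lambda_C/\lambda_D)^q$. This number has degree at most $d^2$ and height $s^{O(1)}$, and it is not a root of unity. Lemma 6 gives $v(\beta_C-\beta_D)\le s^{O(1)}$.

Hence $v(H(z))\le s^{O(1)}$ for some $z<d$. Since $2^\kappa H(z)=\sum_lG_{\psi_{\varphi,l},y,i}(z)\pi^l$, the lemma follows. ∎

**Proposition 17.** *Given $N\ge1$, in deterministic time $2^t(s+\log N)^{O(1)}$ one can compute a list of natural numbers containing every sporadic hitting time $n\le N$.*

*Proof.* Let $L$ be least with $2^L>N$, and put $K=(L+1)\tau+1$. Begin by listing all $n<d^2(K+\kappa)$.

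Next consider every slope $\rho$, every $y\in Y_\rho$ that is a unit of $B/\pi B$, every $0\le i<q$ and every $\psi\in\Psi_\rho$. By Lemma 13 there are at most $2^ts^{O(1)}$ choices. For each choice put $\nu=\langle u\rangle^q-1$, which lies in $4B$ by Lemma 12. The binomial theorem gives

$$G_{\psi,y,i}(z)=\sum_{k\ge0}c_k\,z(z-1)\cdots(z-k+1),\qquad c_k=\frac{\psi([y]\langle u\rangle^i\nu^k)}{k!}.$$

Here $v(c_k)\ge2k-v(k!)\ge k$. Using Lemma 12 with precision $2^{2K}$, compute integers $\tilde c_k\equiv c_k\pmod{2^K}$ for $k<K$. Put

$$P(X)=\sum_{k<K}\tilde c_k\,X(X-1)\cdots(X-k+1).$$

Then $P(z)\equiv G_{\psi,y,i}(z)\pmod{2^K}$ for all $z\in\mathbb N$. If $P\ne0$, apply Lemma 7 to $P$ and $L$, and list $i+qz$ for each $z$ returned. Each choice takes time $(s+\log N)^{O(1)}$.

For correctness, let $n$ be sporadic with $d^2(K+\kappa)\le n\le N$, and write $n=i+qz$ with $0\le i<q$. Take its critical slope, the element $y=u^n\bmod\pi$, and the map $\psi$ from Lemma 16. By Lemma 15, this choice is among those considered, and $v(P(z))\ge K$.

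Lemma 16 shows that $\min_kv(c_k)\le\tau<K$. Since $v(c_k)\ge k$, every index attaining this minimum is at most $\tau$. The falling factorials form a $\mathbb Z$-basis of $\mathbb Z[X]$ consisting of monic polynomials of distinct degrees. Hence $P\ne0$, $\operatorname{ct}(P)\le\tau$ and $\operatorname{rd}(P)\le\tau$. We conclude that

$$v(P(z))\ge K>\operatorname{ct}(P)+L\operatorname{rd}(P).$$

As $z<2^L$, Lemma 7 returns $z$, and $n$ is listed. ∎

## 8 Proof of Theorem 1

We prove Theorems 1 and 3 together. Convert the instance as in Section 3.1. Given $N$, compute the progressions of Proposition 14 and the numbers of Proposition 17.

A listed number $n$ lies in $\mathcal T$ exactly when $\varphi(\theta^n)=0$ for all $\varphi\in\Phi$. By repeated squaring of the companion matrix of $f$, each of these integers is computed by a straight-line program of size $(s+\log N)^{O(1)}$.

A listed progression $r+m\mathbb N$ is contained in $\mathcal T$ exactly when its first $d$ terms are. This follows from the Cayley–Hamilton theorem applied to multiplication by $\theta^m$. So progressions also reduce to zero tests of polynomial size.

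Run the randomised zero test on all these programs. Repeat it often enough that the probability of any error is at most $1/3$; the number of repetitions needed is logarithmic in the number of programs. Let $\mathcal T'$ be the union of the numbers and progressions that pass. The total time is $2^t(s+\log N)^{O(1)}$.

A true zero always passes the test. So $\mathcal T'$ always contains all periodic hitting times and all sporadic ones up to $N$. With probability at least $2/3$, we also have $\mathcal T'\subseteq\mathcal T$. Intersecting with $[0,N]$, which we represent by truncating the progressions, proves Theorem 3.

For Theorem 1, take $N$ to be the bound on the sporadic hitting times from Lemmas 10 and 11. Then $\mathcal T'\supseteq\mathcal T$ always holds, with equality with probability at least $2/3$. We have $\log N\le\log\Gamma_0(t)+s^{O(1)}$. Choose a computable $\Gamma(t)$ that exceeds both $\log\Gamma_0(t)$ and the time needed to compute $\Gamma_0(t)$. This gives the stated running time.

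Finally, accept if and only if $\mathcal T'\ne\emptyset$. Positive instances are always accepted, and negative instances are rejected with probability at least $2/3$. For fixed $t$, this is a $\mathsf{coRP}$ algorithm. ∎

When there are at least $3^t$ classes, Lemma 11 is not needed and $2^t\le d$. On those instances the algorithm runs in time $s^{O(1)}$ even if $t$ is not fixed, and its correctness does not depend on Theorem 4. We do not know whether the final zero tests can be derandomised, and we have no explicit bound on $\Gamma$.

## 9 A matching lower bound

The exponential dependence on $s$ in Theorem 2 is necessary already for $t=1$. The orbit of $(0,1)$ under $(y_1,y_2)\mapsto(y_1+y_2,y_2)$ meets the line through $(2^k,1)$ only at time $2^k$.

For the dependence on $t$, we use cycles of prime length, as in the hardness proofs for the Skolem Problem [6, 1].

**Example 18.** Let $p_1,\dots,p_{t-1}$ be the first $t-1$ odd primes. Take the space with basis $e_*$ and $e_{i,j}$, where $1\le i<t$ and $j\in\mathbb Z/p_i\mathbb Z$. Define

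$$Ae_*=e_*,\qquad Ae_{i,j}=e_{i,j+1},\qquad x=e_*+\sum_ie_{i,0}.$$

Let $V$ be spanned by $x$ and the vectors $e_{i,1}-e_{i,0}$. Then $\dim V=t$, the instance has size $t^{O(1)}$, and

$$\mathcal T=\{n\in\mathbb N\mid n\bmod p_i\in\{0,1\}\text{ for all }i\}.$$

A progression contained in $\mathcal T$ must have difference divisible by every $p_i$, since otherwise it meets all residues modulo $p_i$. It therefore lies in a single residue class modulo $p_1\cdots p_{t-1}$. The set $\mathcal T$ consists of $2^{t-1}$ such classes. So any description of $\mathcal T$ by finitely many points and progressions needs at least $2^{t-1}$ progressions, and the factor $2^t$ cannot be avoided when listing the hitting times.

The same instances show that merely deciding emptiness is likely to need time exponential in $t$.

**Proposition 19.** *Under the randomised Exponential Time Hypothesis, no bounded-error algorithm decides whether $\mathcal T\cap[0,N]\ne\emptyset$ in time $2^{o(t)}(s+\log N)^{O(1)}$.*

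*Proof.* In Example 18, the coefficient of $e_*$ along the orbit is $1$. At the hitting times below $N=p_1\cdots p_{t-1}$, the coefficients of the $e_{i,1}$ range over all of $\{0,1\}^{t-1}$. By replacing $V$ with a subspace, we can therefore impose any system of affine equations on $t-1$ Boolean variables.

A clause with literal values $l_1,l_2,l_3$ is satisfied exactly when $l_1+l_2+l_3+y+y'=3$ has a solution with $y,y'\in\{0,1\}$. Thus a 3-CNF formula with $k$ variables and $m$ clauses reduces to an instance with $t\le k+2m+1$, in which $s$ and $\log N$ are polynomially bounded. The claim follows from the sparsification lemma [10]. ∎

## A Proof of Lemma 5

We may assume that $\operatorname{Canc}\ge1$. Put $W=1+\delta_F+\sum_i\operatorname{rad}_F(x_i)$ and $T=\max_{i,j}h(x_i/x_j)$. Dividing all terms by $x_1$ leaves $T$ unchanged and multiplies $W$ by at most $k+1$. So we may assume that $x_1=1$, and then $h(x_i)\le T$ for all $i$.

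Define

$$K_0=1,\qquad K_{j+1}=8k(k+1)K_j\operatorname{Canc}(4kK_j),\qquad K^*=K_{k^2}.$$

If $T\le K^*\log k$, there is nothing to prove. Assume otherwise.

The $k^2$ intervals $(T/K_{j+1},T/K_j]$ with $0\le j<k^2$ are disjoint, and there are fewer than $k^2$ heights of ratios. So one interval contains none of these heights. Write it as $(T/b,T/a]$, where $a=K_j$ and $b=K_{j+1}$.

Since $b\ge2a$, the condition $h(x_i/x_l)\le T/b$ defines an equivalence relation on the indices. Inequivalent indices satisfy $h(x_i/x_l)>T/a$. There are at least two equivalence classes, because some ratio has height $T$.

For each equivalence class $I$, choose one of its terms $x_I$ and write

$$y_I=\sum_{i\in I}x_i=x_Iz_I.$$

These are non-empty proper subsums, so they are non-zero, and their sum is zero. Moreover,

$$h(z_I)\le \frac{kT}b+\log k\le\epsilon,\qquad\text{where }\ \epsilon=\frac{(k+1)T}{b}=\frac{T}{8ka\operatorname{Canc}(4ka)}.$$

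Put $H=T/(2a)$. For distinct classes $I$ and $I'$ we have

$$h(y_I/y_{I'})\ge T/a-2\epsilon\ge H,\qquad h(y_I)\le T+\epsilon\le4kaH,\qquad \operatorname{rad}_F(y_I)\le\operatorname{rad}_F(x_I)+2\epsilon.$$

Theorem 4, applied to the $y_I$ with parameter $4ka$, gives

$$\frac T{2a}\le\operatorname{Canc}(4ka)\,(W+2k\epsilon)=\operatorname{Canc}(4ka)\,W+\frac T{4a}.$$

Hence $T\le4a\operatorname{Canc}(4ka)W\le K^*W$. In both cases $\operatorname{Unit}(k)=k(k+1)K^*$ suffices. ∎

## B Proof of Lemma 7

We build a tree whose nodes at depth $j$ are integers $a\in[0,2^j)$. To such a node we attach the polynomial $P_{a,j}(X)=P(a+2^jX)$. The root of the tree is $0$, at depth $0$.

Given a node at depth $j<L$, put $U=2^{-\operatorname{ct}(P_{a,j})}P_{a,j}$. For each root $\epsilon\in\{0,1\}$ of $U$ modulo $2$, add the child $a+2^j\epsilon$. The output is the set of nodes at depth $L$.

Suppose that the root $\epsilon$ has multiplicity $m$ modulo $2$, and write $U(\epsilon+X)=\sum_iU_iX^i$. Then $U_m$ is odd. In $U(\epsilon+2X)$, the coefficient of $X^m$ has valuation $m$, and every coefficient of higher degree has valuation greater than $m$. Thus the polynomial $P'$ attached to the child satisfies

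$$\operatorname{ct}(P')\le\operatorname{ct}(P_{a,j})+m,\qquad\operatorname{rd}(P')\le m.$$

The multiplicities at a node sum to at most $\operatorname{rd}(P_{a,j})$. By induction, the sum of $\operatorname{rd}$ over the nodes at any depth is at most $\operatorname{rd}(P)$. It follows that each positive depth has at most $\operatorname{rd}(P)$ nodes, and that

$$\operatorname{ct}(P_{a,j})\le\operatorname{ct}(P)+j\operatorname{rd}(P).$$

All the attached polynomials have polynomial size, so the tree is built in polynomial time.

Now let $z\in[0,2^L)$ satisfy $v(P(z))>\operatorname{ct}(P)+L\operatorname{rd}(P)$. Suppose that $a=z\bmod2^j$ is a node at depth $j<L$, and write $z=a+2^jz'$. Then $v(P_{a,j}(z'))>\operatorname{ct}(P_{a,j})$, so $z'\bmod2$ is a root of $U$ modulo $2$. Hence $z\bmod2^{j+1}$ is a node at depth $j+1$. By induction, $z$ is a node at depth $L$. ∎
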